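\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsbsy}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cE}{\mathcal E}
\newcommand{\const}{\operatorname{const}}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Nazarov--Peller theorem]
{Functions of perturbed commuting tuples:\\ a short proof of the Nazarov--Peller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize
\noindent{\bf Abstract.}
Nazarov and Peller proved that a bounded function $f$ on $\R^n$ with Fourier
transform supported in the ball of radius $\sigma$ satisfies
$f(x)-f(y)=\sum_j(x_j-y_j)\Psi_j(x,y)$, where the $\Psi_j$ are Schur multipliers of
norm at most $C_n\sigma\|f\|_{L^\infty}$. We obtain such multipliers from a single
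application of Plancherel's theorem, with no decomposition of $\R^n\times\R^n$. The
argument gives $C_n=4\sqrt n$. We also include proofs of the resulting Lipschitz,
H\"older and Schatten--von Neumann estimates for functions of commuting self-adjoint
operators.

\medskip
\begin{center}
{\bf Une d\'emonstration courte du th\'eor\`eme de Nazarov et Peller}
\end{center}
\medskip

\noindent{\bf R\'esum\'e.}
Nous d\'eduisons du th\'eor\`eme de Plancherel la d\'ecomposition de $f(x)-f(y)$ en
multiplicateurs de Schur due \`a Nazarov et Peller, avec une constante explicite.
\par}

\medskip
\begin{center}
{\bf\large Version fran\c caise abr\'eg\'ee}
\end{center}
\medskip

Soit $f$ une fonction born\'ee sur $\R^n$, \`a spectre compact. Choisissons
$\varphi\in L^2(\R^n)$, \'egalement \`a spectre compact, avec $\varphi(0)=1$. Pour $x$
fix\'e, la fonction $y\mapsto f(y)\varphi(y-x)$ est l'int\'egrale de Fourier d'une
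fonction $h_x\in L^2$ dont la norme et le support sont born\'es ind\'ependamment de
$x$. On a donc
$$
f(x)-f(y)\varphi(y-x)=\int h_x(\xi)\big(e^{ix\cdot\xi}-e^{iy\cdot\xi}\big)\,d\xi,
$$
ce qui ram\`ene le probl\`eme au cas des exponentielles. La m\^eme formule,
\'ecrite pour la fonction constante $1$, permet d'\'eliminer le facteur
$\varphi(y-x)$.

\begin{center}
------------------------------
\end{center}

\section{\bf Introduction}

The purpose of this note is to give a short proof of the main theorem of Nazarov and
Peller \cite{NP1}, \cite{NP2}. That theorem is the source of their estimates for
$f(A)-f(B)$, where $f$ is a function of $n$ real variables and each of
$A=(A_1,\dots,A_n)$ and $B=(B_1,\dots,B_n)$ consists of commuting self-adjoint
operators.

For $n=1$, Farforovskaya \cite{F} found that a Lipschitz condition on $f$ is too weak
to give $\|f(A)-f(B)\|\le\const\|A-B\|$. Peller \cite{Pe1}, \cite{Pe2} proved this
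inequality for $f$ in the Besov class $B^1_{\infty,1}(\R)$. Aleksandrov and Peller
treated H\"older classes and general moduli of continuity in \cite{AP1}, and
perturbations of Schatten--von Neumann class $\bS_p$ in \cite{AP2}. Together with
Potapov and Sukochev \cite{APPS}, they carried these results over to $n=2$.

These papers use the double operator integrals of Birman and Solomyak. We recall the
basic facts; see \cite{BS2} or \cite[\S\,2]{NP2}. Let $E_1$ and $E_2$ be Borel
spectral measures on $\R^n$. The maps $T\mapsto E_1(\Delta_1)TE_2(\Delta_2)$ generate
a spectral measure on $\R^n\times\R^n$ acting in the Hilbert space $\bS_2$.
Integrating a bounded Borel function $\Phi$ against it gives the transformer
$$
J_\Phi T=\iint\Phi(x,y)\,dE_1(x)\,T\,dE_2(y).
$$
We call $\Phi$ a {\it Schur multiplier}, and write $\Phi\in\fM$, if $J_\Phi$ preserves
$\bS_1$ for all $E_1$ and $E_2$. The supremum of the norms of these transformers on
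$\bS_1$ is $\|\Phi\|_\fM$. In this case $J_\Phi$ extends by duality to all bounded
operators, with the same bound. The map $\Phi\mapsto J_\Phi$ is linear and
multiplicative. If $\Phi(x,y)=\alpha(x)\beta(y)$ with $\alpha$ and $\beta$ bounded,
then $J_\Phi T=\alpha(E_1)T\beta(E_2)$, where $\alpha(E)=\int\alpha\,dE$.

Let $\cE_\sigma$ be the space of functions in $L^\infty(\R^n)$ whose Fourier transform
is supported in $\{|\xi|\le\sigma\}$. We always take their continuous representatives.
All the estimates in question follow once we can write, for $f\in\cE_\sigma$,
\begin{equation}\label{dec}
f(x)-f(y)=\sum_{j=1}^n(x_j-y_j)\Psi_j(x,y),\qquad x,y\in\R^n,
\end{equation}
with $\|\Psi_j\|_\fM\le\const\sigma\|f\|_{L^\infty}$. For $n\le2$ one can change the
variables one at a time and let the $\Psi_j$ be the resulting divided differences
\cite{APPS}. Nazarov and Peller showed that this choice fails for $n=3$. They
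constructed the $\Psi_j$ piecewise, on a Whitney type family of dyadic cubes in
$\R^n\times\R^n$. Their construction uses different formulas near the diagonal and
away from it, a Fourier series estimate involving $2n+2$ derivatives on each cube, a
count of the cubes of each size, and a summation over the sizes. We know of no other
earlier proof for $n\ge3$.

The proof given here needs none of these steps. It rests on the identity
\begin{equation}\label{split}
f(x)-f(y)=\big[f(x)-f(y)\varphi(y-x)\big]-f(y)\big[1-\varphi(y-x)\big].
\end{equation}
We take for $\varphi$ an $L^2$ function with compactly supported Fourier transform and
$\varphi(0)=1$. For fixed $x$, each bracket is then the increment from $y$ to $x$ of a
{\it square integrable} function with compactly supported Fourier transform, and
Plancherel's theorem applies.

The closest earlier idea is in \cite[\S\,6]{APPS}. There one variable of a
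one-dimensional divided difference is frozen, and the resulting band-limited $L^2$
function of the other is expanded in an orthogonal series. Multiplier criteria that
require regularity in only one variable go back to Birman and Solomyak (see
\cite{BS2}), as does Lemma~\ref{crit} below. Our treatment of exponentials is the
scalar form of Duhamel's formula, whose use for Fourier transforms of measures is
classical (see \cite[\S\,1.1]{AP3}). What we add is the reduction \eqref{split}, which
makes these tools sufficient in every dimension.

The theorem is proved in \S\,2. In \S\,3 and \S\,4 we recover the operator estimates
of \cite{NP1}. Those deductions follow \cite{AP1}, \cite{AP2} and \cite{APPS}, and are
included only for completeness.

Throughout, $A$ and $B$ are $n$-tuples of self-adjoint operators, possibly unbounded,
with joint spectral measures $E_A$ and $E_B$. The differences $A_j-B_j$ are assumed to
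be bounded. A difference of two operators is called bounded if they have the same
domain and it extends from that domain to a bounded operator. Unspecified constants
depend only on $n$ and on the exponents $\alpha$ and $p$, where these occur.

\section{\bf An explicit integral representation}

The following is Theorem 2.1 of \cite{NP1} (Theorem 4.1 of \cite{NP2}), where the
dependence of the constant on $n$ is not specified.

\begin{thm}\label{main}
For every $\sigma>0$ and every $f\in\cE_\sigma$, identity \eqref{dec} holds with
continuous functions $\Psi_1,\dots,\Psi_n\in\fM$ that satisfy
$$
\|\Psi_j\|_\fM\le4\sqrt n\,\sigma\|f\|_{L^\infty}.
$$
\end{thm}

The only fact about Schur multipliers that the proof uses is the standard sufficient
condition of \cite{BS1}. It amounts to the Cauchy--Schwarz inequality.

\begin{lem}\label{crit}
Let $\Omega$ be a Borel set in a Euclidean space, and let $x\mapsto a_x$ and
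$y\mapsto b_y$ be bounded continuous maps from $\R^n$ to $L^2(\Omega)$. Then the
continuous function $\Phi(x,y)=\int_\Omega a_xb_y$ belongs to $\fM$, and
$\|\Phi\|_\fM\le\sup_x\|a_x\|_{L^2}\,\sup_y\|b_y\|_{L^2}$.
\end{lem}

{\bf Proof.} Let $\alpha_k(x)$ and $\beta_k(y)$ be the coefficients of $a_x$ and $b_y$
in an orthonormal basis of real functions. Then $\Phi(x,y)=\sum_k\alpha_k(x)\beta_k(y)$
with uniformly bounded partial sums, so $J_\Phi T=\sum_k\alpha_k(E_1)T\beta_k(E_2)$ for
$T\in\bS_2$. For $T=(\,\cdot\,,u)v$ this gives
$$
\|J_\Phi T\|_{\bS_1}\le\sum_k\|\alpha_k(E_1)v\|\,\|\beta_k(E_2)^*u\|
\le\Big(\int\|a_x\|_{L^2}^2\,d(E_1v,v)\Big)^{1/2}
\Big(\int\|b_y\|_{L^2}^2\,d(E_2u,u)\Big)^{1/2}.
$$
This is the required bound for operators of rank one. The Schmidt expansion extends it
to $\bS_1$. \bl

\medskip

{\bf Proof of Theorem \ref{main}.} Let $U$ and $V$ be the closed balls in $\R^n$ with
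center $0$ and radii $n\sigma$ and $(n+1)\sigma$. Put
$$
\varphi(z)=\frac1{|U|}\int_Ue^{iz\cdot\xi}\,d\xi,
\qquad\text{so that}\quad\varphi(0)=1,\quad
\|\varphi\|_{L^2}=(2\pi)^{n/2}|U|^{-1/2}.
$$
Let $g\in\cE_\sigma$ and fix $x$. The function $y\mapsto g(y)\varphi(y-x)$ is
continuous and square integrable, and its Fourier transform is supported in
$\{|\xi|\le\sigma\}+U=V$. By Plancherel's theorem, there is $h_x\in L^2(V)$ such that
\begin{equation}\label{pl}
g(y)\varphi(y-x)=\int_Vh_x(\xi)e^{iy\cdot\xi}\,d\xi\quad\text{for all }y,
\qquad\|h_x\|_{L^2}\le|U|^{-1/2}\|g\|_{L^\infty}.
\end{equation}
The map $x\mapsto h_x$ is continuous, because translation is continuous in $L^2$.

At $y=x$ the left-hand side of \eqref{pl} equals $g(x)$. Since
$$
e^{ix\cdot\xi}-e^{iy\cdot\xi}
=i(x-y)\cdot\xi\int_0^1e^{itx\cdot\xi}\,e^{i(1-t)y\cdot\xi}\,dt,
$$
subtraction gives
\begin{equation}\label{half}
g(x)-g(y)\varphi(y-x)=\sum_{j=1}^n(x_j-y_j)\Phi_j^g(x,y),
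\end{equation}
where
$$
\Phi^g_j(x,y)=\int_0^1\!\!\int_V\big[h_x(\xi)\,e^{itx\cdot\xi}\big]\,
\big[i\xi_j\,e^{i(1-t)y\cdot\xi}\big]\,d\xi\,dt.
$$
The first bracket does not depend on $y$, and the second does not depend on $x$. By
Lemma~\ref{crit} with $\Omega=[0,1]\times V$,
$$
\|\Phi^g_j\|_\fM\le\|g\|_{L^\infty}\Big(\frac1{|U|}\int_V\xi_j^2\,d\xi\Big)^{1/2}
=\sigma\|g\|_{L^\infty}\Big(\Big(1+\frac1n\Big)^n\frac{(n+1)^2}{n+2}\Big)^{1/2}
\le2\sqrt n\,\sigma\|g\|_{L^\infty}.
$$
In the last step we used $(1+1/n)^n\le3$ and $(n+1)^2/(n+2)\le4n/3$.

Now apply \eqref{half} to $g=f$ and to $g=1$. By \eqref{split}, the functions
$$
\Psi_j(x,y)=\Phi_j^f(x,y)-f(y)\,\Phi_j^1(x,y)
$$
satisfy \eqref{dec}. Each of the two terms has norm at most
$2\sqrt n\,\sigma\|f\|_{L^\infty}$ in $\fM$. \bl

\medskip

A ball $U$ of any radius comparable to $\sigma$ would serve. The radius $n\sigma$ was
chosen only to keep $|V|/|U|$ bounded as $n$ grows. We do not claim that the order
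$\sqrt n$ is optimal.

\begin{thm}\label{rep}
If $f\in\cE_\sigma$, then for any $\Psi_1,\dots,\Psi_n\in\fM$ that satisfy
\eqref{dec},
\begin{equation}\label{doi}
f(A)-f(B)=\sum_{j=1}^n\iint\Psi_j(x,y)\,dE_A(x)\,(A_j-B_j)\,dE_B(y).
\end{equation}
Consequently, both in the operator norm and in the norm of $\bS_1$,
\begin{equation}\label{bern}
\|f(A)-f(B)\|\le4n^{3/2}\sigma\|f\|_{L^\infty}\max_j\|A_j-B_j\|.
\end{equation}
\end{thm}

{\bf Proof.} Let $\chi_k$ be the indicator function of $\{|x|\le k\}$. Put
$P_k=\chi_k(A)$, $Q_k=\chi_k(B)$ and $\Theta_j(x,y)=(x_j-y_j)\chi_k(x)\chi_k(y)$. Then
$\Theta_j\in\fM$. The range of $Q_k$ lies in the common domain of $A_j$ and $B_j$, so
$$
J_{\Theta_j}I=A_jP_kQ_k-P_kB_jQ_k=P_k(A_j-B_j)Q_k.
$$
Multiply \eqref{dec} by $\chi_k(x)\chi_k(y)$ and apply the corresponding transformers
to $I$. We get
$$
P_k\big(f(A)-f(B)\big)Q_k=\sum_jJ_{\Psi_j}J_{\Theta_j}I
=P_k\Big(\sum_jJ_{\Psi_j}(A_j-B_j)\Big)Q_k.
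$$
Letting $k\to\infty$ proves \eqref{doi}. Theorem~\ref{main} then gives \eqref{bern}.
\bl

\section{\bf Estimates in the operator norm}

Fix a Schwartz function $w$ whose Fourier transform $\int w(z)e^{-iz\cdot\xi}\,dz$
equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. For $l\in\Z$ put
$$
F_l(x)=\int f(x-2^{-l}z)w(z)\,dz,\qquad f_l=F_l-F_{l-1},\qquad D_l=f_l(A)-f_l(B).
$$
If $f_l$ is bounded, it belongs to $\cE_{2^{l+1}}$, and \eqref{bern} gives
\begin{equation}\label{block}
\|D_l\|\le\const2^l\|f_l\|_{L^\infty}\max_j\|A_j-B_j\|.
\end{equation}

For $0<s\le1$ we define the Besov class $B^s_{\infty,1}(\R^n)$ as in \cite{NP2}. It
consists of the tempered distributions $f$ such that
$$
\|f\|_{B^s_{\infty,1}}=\sum_{l\in\Z}2^{ls}\|f_l\|_{L^\infty}<\infty
\qquad\text{and}\qquad\nabla f=\sum_{l\in\Z}\nabla f_l.
$$
This class contains the inhomogeneous Besov space with the same indices. By
Bernstein's inequality $\|\nabla f_l\|_{L^\infty}\le\const2^l\|f_l\|_{L^\infty}$, its
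elements are continuous functions and
\begin{equation}\label{lp}
f-f(0)=\sum_{l\in\Z}\big(f_l-f_l(0)\big)\quad\text{uniformly on bounded sets}.
\end{equation}

Whenever \eqref{lp} holds and $D=\sum_lD_l$ converges in norm, we have
\begin{equation}\label{sum}
f(A)-f(B)=\sum_{l\in\Z}D_l.
\end{equation}
Indeed, with $P_k$ and $Q_m$ as above, \eqref{lp} gives
$f(A)P_kQ_m-P_kf(B)Q_m=P_kDQ_m$. Let $k\to\infty$ and then $m\to\infty$. Since $f(A)$
is closed, we obtain $f(B)+D\subset f(A)$. Interchanging $A$ and $B$ gives the opposite
inclusion.

\begin{thm}\label{lip}
Every $f\in B^1_{\infty,1}(\R^n)$ is operator Lipschitz:
$$
\|f(A)-f(B)\|\le\const\|f\|_{B^1_{\infty,1}}\max_j\|A_j-B_j\|.
$$
\end{thm}

{\bf Proof.} Sum \eqref{block} over $l$ and use \eqref{sum}. \bl

\medskip

Let $\omega$ be a modulus of continuity, that is, a continuous, nondecreasing,
subadditive function on $[0,\infty)$ that vanishes exactly at $0$. The class
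$\Lambda_\omega(\R^n)$ and the function $\omega_*$ are defined by
$$
\|f\|_{\Lambda_\omega}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}<\infty,
\qquad\omega_*(\delta)=\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt.
$$
For $\omega(t)=t^\alpha$ we get the H\"older class $\Lambda_\alpha(\R^n)$.

\begin{thm}\label{hol}
For $0<\alpha<1$, every $f\in\Lambda_\alpha(\R^n)$ satisfies
$$
\|f(A)-f(B)\|\le\const\|f\|_{\Lambda_\alpha}\max_j\|A_j-B_j\|^\alpha.
$$
\end{thm}

Here $\omega_*(\delta)=\delta^\alpha/(1-\alpha)$, so this is a special case of the next
result.

\begin{thm}\label{mod}
If $f\in\Lambda_\omega(\R^n)$ and $\delta=\max_j\|A_j-B_j\|>0$, then
$$
\|f(A)-f(B)\|\le\const\|f\|_{\Lambda_\omega}\,\omega_*(\delta).
$$
\end{thm}

{\bf Proof.} We may assume that $\|f\|_{\Lambda_\omega}=1$ and
$\omega_*(\delta)<\infty$. Then
$$
|f(x-2^{-l}z)-f(x)|\le(1+|z|)\,\omega(2^{-l}).
$$
Since $\int w=1$ and $\int\nabla w=0$, it follows that
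$$
\|f-F_l\|_{L^\infty}+\|f_l\|_{L^\infty}+2^{-l}\|\nabla F_l\|_{L^\infty}
\le\const\omega(2^{-l}).
$$
Choose $N\in\Z$ with $\delta\le2^{-N}<2\delta$. By \eqref{block},
$$
\sum_{l\le N}\|D_l\|\le\const\delta\sum_{l\le N}2^l\omega(2^{-l})
\le\const\omega_*(\delta).
$$
In particular $2^l\omega(2^{-l})\to0$ as $l\to-\infty$, and so $\nabla F_l\to0$
uniformly. As $l\to+\infty$, we have $F_l\to f$ uniformly. This proves \eqref{lp}.
Finally, $\sum_{l>N}f_l$ converges uniformly to $f-F_N$. Hence $\sum_{l>N}D_l$
converges in norm, and
$$
\Big\|\sum_{l>N}D_l\Big\|\le2\|f-F_N\|_{L^\infty}\le\const\omega(\delta)
\le\const\omega_*(\delta).
$$
It remains to apply \eqref{sum}. \bl

\section{\bf Estimates in Schatten--von Neumann norms}

The first result of this section combines Theorems 4.1 and 4.3 of \cite{NP1}, and the
second is Theorem 4.2 of that paper.

\begin{thm}
Let $0<\alpha\le1$ and $f\in B^\alpha_{\infty,1}(\R^n)$. If all the $A_j-B_j$ are of
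trace class, then $f(A)-f(B)\in\bS_{1/\alpha}$ and
$$
\|f(A)-f(B)\|_{\bS_{1/\alpha}}
\le\const\|f\|_{B^\alpha_{\infty,1}}\max_j\|A_j-B_j\|_{\bS_1}^\alpha.
$$
\end{thm}

{\bf Proof.} Inequality \eqref{block} holds in the norm of $\bS_1$, and
$\|D_l\|\le2\|f_l\|_{L^\infty}$. Therefore
$$
\|D_l\|_{\bS_{1/\alpha}}\le\|D_l\|_{\bS_1}^\alpha\|D_l\|^{1-\alpha}
\le\const2^{l\alpha}\|f_l\|_{L^\infty}\max_j\|A_j-B_j\|_{\bS_1}^\alpha.
$$
Sum over $l$ and use \eqref{sum}. \bl

\begin{thm}
Let $0<\alpha<1$, $1<p<\infty$ and $f\in\Lambda_\alpha(\R^n)$. If all the $A_j-B_j$ lie
in $\bS_p$, then $f(A)-f(B)\in\bS_{p/\alpha}$ and
$$
\|f(A)-f(B)\|_{\bS_{p/\alpha}}
\le\const\|f\|_{\Lambda_\alpha}\max_j\|A_j-B_j\|_{\bS_p}^\alpha.
$$
\end{thm}

{\bf Proof.} Let $s_1(T)\ge s_2(T)\ge\cdots$ be the singular values of a bounded
operator $T$. Consider the normalized Ky Fan norms
$$
\|T\|_{(m)}=\frac1m\sum_{k=1}^ms_k(T)
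=\inf\Big\{\frac1m\|T_1\|_{\bS_1}+\|T_2\|:\ T=T_1+T_2\Big\},\qquad m\ge1.
$$
The second expression shows that $\|J_\Phi T\|_{(m)}\le\|\Phi\|_\fM\|T\|_{(m)}$. Hence
\eqref{bern} and \eqref{block} hold in these norms. Also $\|T\|_{(m)}\le\|T\|$. The
estimates in the proof of Theorem~\ref{mod} therefore apply to $\|\cdot\|_{(m)}$, with
$\delta=\max_j\|A_j-B_j\|_{(m)}$ and with constants independent of $m$. They give
$$
s_m\big(f(A)-f(B)\big)\le\|f(A)-f(B)\|_{(m)}
\le\const\|f\|_{\Lambda_\alpha}\max_j\|A_j-B_j\|_{(m)}^\alpha.
$$
Raise this to the power $p/\alpha$ and sum over $m$. The result follows from Hardy's
inequality $\sum_m\|T\|_{(m)}^p\le\big(\frac p{p-1}\big)^p\|T\|_{\bS_p}^p$, applied to
each $A_j-B_j$. \bl

\end{document}
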